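\documentclass[12pt]{amsart}
\usepackage{amssymb,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Result}[Thm]{Result}
\theoremstyle{definition}
\newtheorem{qn}[Thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Noetherian monoids]{Finite presentability and residual finiteness for noetherian monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monoid is {\em right noetherian} if it has the ascending chain condition on right congruences, or equivalently, if all its finitely generated right acts are finitely presented. By theorems of Budach, R\'edei and Mal'cev, a commutative noetherian monoid is finitely presented and residually finite. We determine what becomes of these two properties without commutativity.

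We prove that a left and right noetherian monoid is finitely presented if and only if its maximal subgroups are. The same holds for a right noetherian monoid whose algebra over some field is right coherent, and hence for every monoid with a right noetherian algebra. We then prove that every finitely generated act over a left and right noetherian monoid with polycyclic-by-finite subgroups is residually finite. This rests on a theorem with no hypothesis on subgroups: every right ideal of a right noetherian monoid is recognisable. Lastly, we construct a right noetherian monoid with trivial subgroups that is not finitely presented, and one with abelian subgroups that is not residually finite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the extent to which finite presentability of the acts over a monoid controls the monoid itself. A monoid $S$ is {\em right coherent} if the finitely generated subacts of its finitely presented right acts are finitely presented. It is {\em right noetherian} if {\em all} its finitely generated right acts are finitely presented, which amounts to the ascending chain condition (ACC) on right congruences \cite{normak}. Left noetherian monoids are defined dually. Dandan and Gould \cite{DG} showed that right coherency is equivalent to the coincidence of three purity properties of acts, each of which concerns the solubility of equations. Over a right noetherian monoid all three reduce to injectivity, by the Skornjakov--Baer criterion \cite{kkm}. The acts over such a monoid are thus very well behaved, but little has been known about the monoid.

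The commutative case is classical. A commutative noetherian monoid is finitely generated, by Budach \cite{budach}. It is therefore finitely presented, by R\'edei \cite{redei}, and residually finite, by Mal'cev \cite{malcev}. Without commutativity, attention has centred on finite generation. This was proved for weakly periodic right noetherian monoids by Hotzel \cite{hotzel}, for left and right noetherian monoids by Kozhukhov \cite{kozhukhov}, and for monoids with a right noetherian algebra of finite Gelfand--Kirillov dimension by Gateva-Ivanova, Jespers and Okni\'nski \cite{GJO}; see \cite{MR,miller} for recent accounts. Jespers and Okni\'nski \cite{JO,JObook} have described the submonoids of polycyclic-by-finite groups that have noetherian algebras.

Any extension of the theorems of R\'edei and Mal'cev must take account of subgroups. A group is right noetherian exactly when it has the ACC on subgroups, and such a group need be neither finitely presented nor residually finite \cite{olshanskii}. Polycyclic-by-finite groups have both properties. Indeed, by a second theorem of \cite{malcev}, all their finitely generated acts are {\em residually finite}, meaning that any two distinct elements are separated by a congruence of finite index. We are led to ask whether groups are the only obstruction.

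\begin{qn}\label{qn:main} Let $S$ be a right noetherian monoid.
\begin{enumerate}
\item If the maximal subgroups of $S$ are finitely presented, is $S$ finitely presented?
\item If they are polycyclic-by-finite, is every finitely generated $S$-act residually finite?
\end{enumerate}
\end{qn}

We show that both answers are positive when $S$ is also left noetherian, and that both are negative in general.

Section~\ref{sec:pre} fixes notation and states the results that we quote. Section~\ref{sec:canc} describes the cancellative right noetherian monoids. In Section~\ref{sec:rec} we attach a cancellative monoid to an arbitrary right noetherian monoid and obtain our basic finiteness theorem. A subset of a monoid is {\em recognisable} if it is a union of classes of a congruence of finite index.

\begin{Result} (cf. Theorem~\ref{thm:rec}). Every right ideal of a right noetherian monoid is recognisable.
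\end{Result}

Section~\ref{sec:fp} addresses Question~\ref{qn:main}(1).

\begin{Result}\label{res:fp} (cf. Theorem~\ref{thm:fp}). Let $S$ be right noetherian. Suppose that $S$ has the ACC on left ideals, or that the algebra $K[S]$ is right coherent for some field $K$. Then $S$ is finitely presented if and only if its maximal subgroups are.
\end{Result}

This applies whenever $K[S]$ is right noetherian, although finitely generated noetherian algebras need not in general be finitely presented \cite{RS}. We do not assume that $S$ is finitely generated. The proof supplies this for every right noetherian monoid, as asked in \cite{hotzel,MR}.

In Section~\ref{sec:rf} we turn to Question~\ref{qn:main}(2), and find a common generalisation of the two theorems of Mal'cev.

\begin{Result}\label{res:rf} (cf. Theorem~\ref{thm:rf}). Let $S$ be right noetherian, with the ACC on left ideals and with polycyclic-by-finite subgroups. Then $S$, and every finitely generated $S$-act, is residually finite.
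\end{Result}

For such $S$ it follows that the solubility of finite sets of equations and inequations without constants is decidable. An earlier reduction of residual finiteness to groups, for monoids with finitely many left and right ideals, is due to Gray and Ru\v{s}kuc \cite{GR}. Section~\ref{sec:ex} shows that the additional hypotheses in Results~\ref{res:fp} and \ref{res:rf} cannot be omitted.

\begin{Result} (cf. Theorem~\ref{thm:ex}). There is a right noetherian monoid with trivial subgroups that is not finitely presented. There is a right noetherian monoid with abelian subgroups that is neither finitely presented nor residually finite.
\end{Result}

\section{Preliminaries}\label{sec:pre}

Here we collect some elementary facts, and three theorems about groups. For background on acts see \cite{kkm}.

\subsection{Acts and chain conditions}
Acts are right acts, and subacts and right ideals may be empty. For a subact $B$ of an $S$-act $A$ and $a\in A$ we have the right ideal
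\[a^{-1}B=\{s\in S: as\in B\}.\]
If $R$ is a right ideal, then the right ideals $s^{-1}R$ are its {\em residuals}. The monoid $S$ acts on them, and $R$ is recognisable exactly when they are finite in number. Rees quotients are written $A/B$, and $S^0$ is $S$ with a new zero adjoined.

Let $\rho$ be the congruence generated by a symmetric set $\Delta$ of pairs. If $a\,\rho\,b$ and $a\neq b$, then there is a {\em connecting sequence}
\[a=c_1t_1,\quad d_1t_1=c_2t_2,\quad\dots,\quad d_nt_n=b,\]
where $(c_i,d_i)\in\Delta$, $t_i\in S$ and $c_it_i\neq d_it_i$. An act is {\em noetherian} if it has the ACC on congruences, and it then has the ACC on subacts. A submonoid $M$ of $S$ is {\em left unitary} if $m,ms\in M$ implies $s\in M$. The stabiliser of an element of an act is an example.

\begin{Lem}\label{lem:basic}
\begin{enumerate}
\item If $B$ and $A/B$ are noetherian acts, then so is $A$.
\item If $S$ is right noetherian, then every finitely generated $S$-act is noetherian. Moreover $S^0$, the quotients of $S$ and the left unitary submonoids of $S$ are right noetherian.
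\item Over a finitely generated monoid, a congruence of finite index on a finitely generated act is finitely generated.
\end{enumerate}
\end{Lem}
\begin{proof} These facts are standard. For (1), two comparable congruences coincide if they have the same restriction to $B$ and the same join with the Rees congruence of $B$. Part (2) follows, apart from its last assertion. For that, connecting sequences show that a right congruence on a left unitary submonoid is the restriction of the right congruence it generates on $S$. For (3), choose representatives of the classes. Pair with its representative each generator of the act, and each product of a representative with a generator of the monoid.
\end{proof}

\subsection{Rank}
Write $x\preceq y$ if $y\in xS$. If $S$ has the ACC on right ideals, then $\preceq$ is a well-quasi-order. Thus every sequence has an infinite subsequence $x_1\preceq x_2\preceq\cdots$, and every subset has finitely many members such that each of its members lies above one of them. The {\em rank} of a well-quasi-ordered set $C$ is the ordinal defined recursively by
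\[o(C)=\sup\big\{\,o(\{c\in C: x\not\preceq c\})+1 : x\in C\,\big\}.\]
This is the maximal order type of de Jongh and Parikh \cite{dJP}. It is invariant under isomorphism, and induction shows that $C\subseteq C'$ implies $o(C)\leq o(C')$. Consequently,
\begin{equation}\label{eq:rank}
\text{if $C\subseteq C'$ and some $x\in C'$ lies below no member of $C$, then } o(C)<o(C').
\end{equation}
The quasi-order of a left unitary submonoid of $S$ is the restriction of that of $S$.

\subsection{Groups}
The first theorem that we quote is the Algebraic Torus Theorem of Dunwoody and Swenson. Its hypothesis on $X$ says that a point stabiliser has codimension one.

\begin{Thm}\label{thm:DS}\cite{DS} Let a finitely generated group $G$ act transitively on a set $\Omega$, with polycyclic-by-finite point stabilisers. Suppose that $X\subseteq\Omega$ is infinite, has infinite complement, and differs from each $Xg$ by a finite set. Then $G$ is polycyclic-by-finite, or has a non-elementary Fuchsian quotient, or splits over a polycyclic-by-finite subgroup.
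\end{Thm}

If $G$ is noetherian then the first alternative always holds. For $G$ then has no non-abelian free subgroup, and no subgroup properly contained in a conjugate of itself. So there is no non-elementary Fuchsian quotient, and in any splitting the edge group is normal with infinite cyclic or infinite dihedral quotient.

\begin{Thm}\label{thm:JO}\cite{JO}, \cite[Chapter 4]{JObook} Let $E$ be a submonoid of a polycyclic-by-finite group, with the ACC on right ideals. Then the group $G=EE^{-1}$ has normal subgroups $F\leq N$ such that $F\subseteq E$, $N/F$ is abelian and $G/N$ is finite.
\end{Thm}

\begin{Thm}\label{thm:LW}\cite{LW} The product of two subgroups of a polycyclic-by-finite group is closed in the profinite topology.
\end{Thm}

\section{Cancellative monoids}\label{sec:canc}

In this section we prove that the conclusion of Theorem~\ref{thm:JO} holds for every cancellative right noetherian monoid. The layers in the proof are modelled on critical composition series of modules \cite{GW}. Theorem~\ref{thm:DS} was used as an inductive step, for a different purpose, by Sageev and Wise \cite{SW}.

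Let $E$ be left cancellative and right noetherian, and let $a,b\in E$. Since $a^nb\preceq a^mb$ for some $n<m$, we have
\begin{equation}\label{eq:ore}
a^kb\in bE\quad\text{for some }k\geq1;
\end{equation}
cf. \cite{JObook}. Hence every finite subset of $E$ has an upper bound. If $E$ is cancellative, it therefore has a group of quotients $G=EE^{-1}$. A subgroup $L$ of $G$ is determined by the right congruence $\{(x,y):xy^{-1}\in L\}$ on $E$, so $G$ is noetherian. We extend $\preceq$ to $G$ by putting $g\preceq h$ if $h\in gE$. This quasi-order is directed and invariant under left translation.

\begin{Thm}\label{thm:canc} Let $E$ be a cancellative right noetherian monoid with group of quotients $G$. Then:
\begin{enumerate}
\item $E$ is finitely generated;
\item if $E$ is not a group, there is a non-zero morphism $d:E\to(\N^0,+)$;
\item $G$ has normal subgroups $F\leq N$ such that $F\subseteq E$, $N/F$ is abelian and $G/N$ is finite.
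\end{enumerate}
\end{Thm}

\begin{proof} We may assume that $E$ is not a group, and we use induction on $o(E)$. By \eqref{eq:rank}, the theorem holds for every left unitary submonoid of $E$ that misses a principal right ideal. Fix a finite set $A\subseteq E$ generating $G$ as a group. It contains a non-unit.

\medskip
{\em Step (a): layers.} Call $C\subseteq G$ {\em faithful} if $Cz\cap C\neq\emptyset$ for all $z\in E$. This property passes to supersets and to left translates. Given a right ideal $I\neq E$, choose $x\in E\setminus I$ such that $C=xE\setminus I$ has least possible rank and, subject to this, is unfaithful if possible. For $x'\in C$ the set $C\cap x'E=x'E\setminus I$ then has the same rank as $C$, and is faithful if $C$ is. By \eqref{eq:rank}, it follows that $C$ is directed.

Replacing $I$ by $I\cup xE$ and repeating, we obtain for each $a\in A$ a finite chain
\[aE=I_0\subset I_1\subset\dots\subset I_k=E\]
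whose differences are of this kind. We call these differences, for all $a\in A$, the {\em layers}. We are in {\em Case 1} if some layer is faithful, and in {\em Case 2} otherwise. Let $C=xE\setminus I$ have the greatest rank among the faithful layers in Case~1, and among all layers in Case~2.

\medskip
{\em Step (b): a $G$-set.} Let $D_0$ be the down-set of $G$ generated by $C$. It is directed, contains $1$ and misses $I$, and $D_0\cap xE=C$. Let $\Omega=\{gD_0:g\in G\}$, with the right action $D\cdot g=g^{-1}D$. Put
\[X=\{D\in\Omega:1\in D\},\qquad X_s=\{D\in X:s\notin D\}\quad(s\in E).\]
Thus $D\cdot g\in X$ if and only if $g\in D$. If $D\in X$, then $D\cap E$ is cofinal in $D$, and is a proper subset of $E$ because $D\neq G$.

We claim that $X_a$ is finite for each $a\in A$. Let $D=gD_0\in X_a$. In the chain belonging to $a$, let $I_j$ be the first term that meets $D$. Then $j\geq1$, and $D\cap I_j$ lies in the layer $C'=I_j\setminus I_{j-1}$. Choose $h\in D\cap I_j$ with $gx\preceq h$. Then $g^{-1}h\in C$, so the subset
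\[D\cap hE=g(C\cap g^{-1}hE)\]
of $C'$ has rank $o(C)$, and is faithful in Case~1. The choice of $C$ now gives $o(C')=o(C)$. By \eqref{eq:rank}, every member of $C'$ lies below a member of $D\cap hE$. Hence $D$ is the down-set generated by $C'$, and the claim follows. The same calculation shows that in Case~1 the set $D\cap E$ is faithful for every $D\in X$.

\medskip
{\em Step (c): proof of (1) and (2).} For $s\in E$ we have $X\cdot s^{-1}=X\setminus X_s$. By the claim, $X$ differs from $X\cdot g$ by a finite set for all $g\in G$. So $d(s)=|X_s|$ is finite, and $d(st)=d(s)+d(t)$. Since $D_0$ omits a member of $A$, the morphism $d$ is non-zero. It is therefore unbounded, so $X$ and $\Omega\setminus X$ are infinite.

The left unitary submonoid $E_0=d^{-1}(0)$ is finitely generated by the inductive hypothesis. Its complement is a right ideal, generated by a finite set. Induction on $d$ shows that this set and $E_0$ generate $E$. Thus (1) and (2) hold. From now on we suppose that $A$ was chosen to generate $E$ as a monoid.

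\medskip
{\em Step (d): a stabiliser.} Say that $D\in X$ {\em reaches} $D\cdot s$ for each $s\in D\cap E$. Every $D\in X$ reaches the finite set $\bigcup_{a\in A}X_a$: write a member of $E\setminus D$ as a word over $A$ and take its longest prefix in $D$. We may therefore fix $D\in X$ which is reached by everything that it reaches. Let $Y$ be the set of elements reached by $D$, let $H$ be the stabiliser of $D$ in $G$, and let $M=H\cap E$. Note that $H\subseteq D$.

For $s\in D\cap E$ there is $t\in E$ with $D\cdot st=D$. So $M$ is cofinal in $D$, and hence $H=MM^{-1}$. The inductive hypothesis applies to $M$. Thus $M$ is finitely generated, and $H$ has a normal subgroup $F\subseteq M$ with $H/F$ virtually abelian.

The group $F$ consists of units of $E$, and it has finite orbits on $X$. To see this, it suffices to show that the units have finite orbits on the right ideals of $E$. Suppose that $R$ is a right ideal and that $u_1R,u_2R,\dots$ are distinct, where the $u_n$ are units. Since $R$ is finitely generated, $u_mR\subsetneq u_nR$ for some $n<m$. Then $R\subsetneq uR\subsetneq u^2R\subsetneq\cdots$ for $u=u_m^{-1}u_n$, a contradiction.

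\medskip
{\em Step (e): bounded orbits.} Put $Z=Y$ in Case~1 and $Z=X$ in Case~2. We show that $Z$ is infinite and that the $F$-orbits on $Z$ have bounded size.

Consider Case~1. If $Y$ were finite, some $z\in E$ would lie in no member of $Y$. Then $sz\notin D$ for all $s\in D\cap E$, whereas $D\cap E$ is faithful. So $Y$ is infinite. Let $D'=s^{-1}D\in Y$, where $s\in D\cap E$ and $D'\neq D$. If $M\subseteq D'$, then $D\subsetneq D'$, and \eqref{eq:rank} gives the contradiction
\[o(D\cap E)<o(D'\cap E)=o(D\cap sE)\leq o(D\cap E).\]
So $D'$ omits a member of $M$. Taking prefixes again, we find that $D'\cdot m\in X_b$ for some $m\in M$ and one of the finitely many generators $b$ of $M$. Thus $Y$ meets only finitely many $H$-orbits. As $F$ is normal in $H$, the $F$-orbits within one $H$-orbit all have the same size, and the bound follows.

Consider Case~2. For each layer $I_j\setminus I_{j-1}$ there is a non-empty ideal $J_j$ with $I_jJ_j\subseteq I_{j-1}$. Multiplying these ideals, we obtain a non-empty ideal $J\subseteq\bigcap_{a\in A}aE$. Then $J^n\subseteq a_1\cdots a_nE$ for all $a_1,\dots,a_n\in A$. So for each $D'\in X$ there is a least $n=\ell(D')$ with $D'\cap J^n=\emptyset$. The function $\ell$ is constant on $F$-orbits. Fix $z\in J$. If $z\in D'$, then $\ell(D'\cdot z)<\ell(D')$. Hence $X$ is the union of the sequences $(D'\cdot z^{-k})_{k\geq0}$ with $D'\in X_z$, and $\ell$ increases strictly along each of them. Every fibre of $\ell$, and so every $F$-orbit, has at most $d(z)$ elements.

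\medskip
{\em Step (f): proof of (3).} Let $P$ be the subgroup of those $g\in G$ that fix all but finitely many points of $Z$. The finitely generated group $F$ has only finitely many subgroups of each finite index, so $P\cap F$ has finite index in $F$ by Step~(e). Each $s\in E$ maps all but finitely many points of $Z$ into $Z$, whence $sPs^{-1}\subseteq P$. As $G$ is noetherian we have equality, so $P$ is normal. Being finitely generated, $P$ fixes a point of the infinite set $Z$. It therefore fixes all of $\Omega$, and $P\leq H$.

Choose a characteristic subgroup $P_1$ of finite index in $P$ whose image in $H/F$ is abelian, and put $F_1=[P_1,P_1]$. Then $F_1$ is normal in $G$ and $F_1\subseteq F\subseteq E$. Both $P/F_1$ and $H/(P\cap F)$ are polycyclic-by-finite, and hence so is $H/F_1$. Theorem~\ref{thm:DS}, applied to the action of $G/F_1$ on $\Omega$, shows that $G/F_1$ is polycyclic-by-finite. Now apply Theorem~\ref{thm:JO} to the image of $E$ in $G/F_1$, and take inverse images.
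\end{proof}

\begin{Cor}\label{cor:normal} Let $E$ be cancellative and right noetherian. For each $z\in E$ there is $c\in zE\cap Ez$ with $cE=Ec$.
\end{Cor}
\begin{proof} Let $F$ and $N$ be as in Theorem~\ref{thm:canc}(3), and let $b_1=1,b_2,\dots,b_r\in E$ be a transversal of $N$. By \eqref{eq:ore} there is $k\geq1$ such that all $z_i=b_i^{-1}z^kb_i$ lie in $E\cap N$. Modulo $F$ these elements commute and are permuted by conjugation. So $c=z_1\cdots z_r$ is central modulo $F$. Since $F\subseteq E$, it has the stated properties.
\end{proof}

\section{Recognisability of right ideals}\label{sec:rec}

We now bring Theorem~\ref{thm:canc} to bear on arbitrary right noetherian monoids, by a construction suggested by Goldie's theory for rings \cite{GW}. Endomorphisms of acts are written on the left.

Let $S\neq\{0\}$ be a right noetherian monoid with zero. For $x\in S$ put $\rr(x)=\{(u,v):xu=xv\}$. Choose $x_0\neq0$ such that $\rr(x_0)$ is maximal among the $\rr(x)$ with $x\neq0$, and let $V=x_0S$. Then every $S$-morphism $V\to S$ is injective or zero. In particular, the non-zero endomorphisms of $V$ form a left cancellative monoid $E$. For $w\in V$ the map $\lambda_w:v\mapsto wv$ of $V$ is zero or belongs to $E$. By the ACC we may write
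\[SV=t_1V\cup\dots\cup t_nV,\qquad\text{where $t_1=1$ and each }t_kV\neq\{0\}.\]
Left multiplication by any $s\in S$ is injective or zero on each $t_kV$.

\begin{Lem}\label{lem:E} The monoid $E$ is right noetherian and cancellative.
\end{Lem}
\begin{proof} Let $\rho$ be a right congruence on $E$, and let $\bar\rho$ be the congruence on $V$ generated by the pairs $(f(x_0),g(x_0))$ with $f\,\rho\,g$. Suppose that $e(x_0)=f(x_0)t$, where $e\in E$ and $f\,\rho\,g$. As $e$ and $f$ are injective, $x_0t\neq0$ and $\rr(x_0t)=\rr(x_0)$. So $x_0t=h(x_0)$ for some $h\in E$. Then $e=fh\,\rho\,gh$ and $g(x_0)t=gh(x_0)$. Induction along a connecting sequence shows that $e(x_0)\,\bar\rho\,e'(x_0)$ only if $e\,\rho\,e'$. Hence $E$ is right noetherian.

Put $f\,\theta\,g$ if $fz=gz$ for some $z\in E$. Since finite subsets of $E$ have upper bounds, $\theta$ is a right congruence, and it has a finite symmetric generating set of pairs $(f_i,g_i)$ with $f_iz=g_iz$ for a single $z$. Suppose that $f\,\theta\,g$ and $f\neq g$, and choose $w\in\bigcap_if_izE$. Then $wf\,\theta\,wg$ and $wf\neq wg$, so $wf=f_it$ with $f_it\neq g_it$ for some $i$ and $t$. But $wf\in f_izE$ forces $t\in zE$, a contradiction. Thus $\theta$ is equality.
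\end{proof}

An $S$-act $A$ is {\em pointed} if $A0$ is a single element, which we also denote by $0$. We then put $\ann(a)=a^{-1}\{0\}$.

\begin{Lem}\label{lem:prime} Let $A\neq\{0\}$ be a pointed $S$-act such that no non-zero element of $S$ annihilates a non-zero subact of $A$. Then the product of two non-zero right ideals of $S$ is non-zero, and there is $y\in A$ with $yv\neq0$ for all $v\in V\setminus\{0\}$.
\end{Lem}
\begin{proof} If $W$ and $W'$ are non-zero right ideals, then $AWW'\neq\{0\}$. This gives the first assertion. Choose $y$ with $yV\neq\{0\}$, and suppose that $W=V\cap\ann(y)$ is non-zero. As $WV\neq\{0\}$, there is $w\in W$ with $z=\lambda_w\in E$, and $z(V)\subseteq W$. Take $c$ as in Corollary~\ref{cor:normal}, so that $Ec\subseteq zE$. For all $v\in V$ we have $v\,c(x_0)=\lambda_vc(x_0)\in z(V)$. So $c(x_0)\neq0$ annihilates $yV$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:rec} Every right ideal of a right noetherian monoid has only finitely many residuals, and so is recognisable.
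\end{Thm}
\begin{proof} After adjoining a zero to the monoid and to the right ideal, it suffices to prove that every finitely generated pointed $S$-act $A$ is {\em bounded}, in the sense that there are only finitely many right ideals $\ann(a)$ with $a\in A$.

We first show that if $A\neq\{0\}$, then $A$ has a non-zero bounded subact. Choose a non-zero subact $A'$ for which the ideal $P=\{s:A's=\{0\}\}$ is maximal. Passing to $A'$ and $S/P$, we may assume the hypothesis of Lemma~\ref{lem:prime}. For the element $y$ of that lemma, and for $v\in V$,
\[\ann(yv)=\ann(v)=\{s\in S: sSV\subseteq\ann(v)\cap SV\}.\]
Now $\ann(v)\cap SV$ is the union of $\{0\}$ and some of the $t_kV$. Hence $yV$ is bounded.

In general, let $B$ be a maximal bounded subact of $A$ containing $0$. If $B\neq A$, then $A/B$ has a non-zero bounded subact $B'/B$. So there are finitely many right ideals $b^{-1}B$ with $b\in B'$, and we fix a finite generating set of each. Then
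\[\ann(b)=\bigcup_f f\ann(bf),\]
where $f$ runs through the chosen generators of $b^{-1}B$. Since $bf\in B$, the act $B'$ is bounded, a contradiction.
\end{proof}

The same construction provides the ideals that we shall use for induction. An ideal $I$ is {\em residually nilpotent} if $\bigcap_mI^m=\{0\}$.

\begin{Prop}\label{prop:dich} Let $S\neq\{0\}$ be a right noetherian monoid with zero. Then $S$ has a non-zero ideal $I$ of one of the following types.
\begin{enumerate}
\item[(a)] $I$ is residually nilpotent.
\item[(b)] $I=SeS$, where $e$ is idempotent, $V=eS$ is a $0$-minimal right ideal and $H=eSe\setminus\{0\}$ is a group, acting freely on the left of $V\setminus\{0\}$. There are $t_1=e,t_2,\dots,t_n\in Se$ such that each non-zero element of $I$ is uniquely of the form $t_kv$ with $v\in V$, and $t_kv\neq0$ for $v\neq0$. In particular, $Se=t_1H\cup\dots\cup t_nH\cup\{0\}$.
\end{enumerate}
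Suppose further that every non-zero right ideal has non-zero square. If $E$ is a group, then (b) occurs with $H\cong E$; otherwise (a) occurs.
\end{Prop}
\begin{proof} If $W$ is a non-zero right ideal with $W^2=\{0\}$, then $SW$ has type (a). So assume that there is no such $W$.

Let $E$ be a group. Any non-zero right ideal $W\subseteq V$ contains some $w$ with $\lambda_w\neq0$, and then $V=wV\subseteq W$. So $V$ is $0$-minimal. Take $e\in V$ with $we=w$. As $\lambda_w$ is injective, $e^2=e\neq0$. Thus $V=eS$ and $H\cong E$. The action of $H$ is free because $e\in vS$ for each non-zero $v\in V$. The right ideals $t_kV\cong V$ are $0$-minimal, so any two are equal or meet in $\{0\}$. Discarding repetitions and replacing $t_k$ by $t_ke$ gives (b).

If $E$ is not a group, take $d$ as in Theorem~\ref{thm:canc}(2) and $e_0\in E$ with $d(e_0)>0$. Put $I=Se_0(x_0)S$. Let $s\in S$ and suppose that $st_kx_0\neq0$. Writing $st_kx_0=t_lw$ with $w\in V$, we have $\rr(w)=\rr(x_0)$. So there is $f\in E$ with
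\[st_kv=t_lf(v)\quad\text{for all }v\in V.\]
When $s=e_0(x_0)$ we may take $l=1$ and $f=e_0\lambda_{x_0t_k}$, so that $d(f)\geq1$. By composition, when $s\in I^m$ we may arrange that $d(f)\geq m$. But $f$ is determined by $s$, $k$ and $l$. Hence any $s\in\bigcap_mI^m$ satisfies $sSV=\{0\}$. Since $s\in SV$, we obtain $(sS)^2=\{0\}$, and so $s=0$.
\end{proof}

\section{Finite presentations}\label{sec:fp}

This section is devoted to the proof of the following theorem.

\begin{Thm}\label{thm:fp} Let $S$ be a right noetherian monoid. Then $S$ is finitely generated. Suppose also that
\begin{itemize}
\item[$(*)$] $S$ has the ACC on left ideals, or $K[S]$ is right coherent for some field $K$.
\end{itemize}
Then $S$ is finitely presented if and only if its maximal subgroups are finitely presented.
\end{Thm}

We shall lift generators and relations from $S/I$ to $S$, where $I$ is a proper ideal of one of the two types in Proposition~\ref{prop:dich}. Suppose that $S$ has a finite generating set $A$ containing $0$, and that $S/I$ is finitely presented. Both cases use the following finite sets of relations, which hold in $S$. An element of $S$ appearing in a relation stands for some word representing it.
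\begin{enumerate}
\item[(R1)] Those relations of a finite presentation of $S/I$ on $A$ whose sides represent elements outside $I$.
\item[(R2)] $a0=0a=0$ for $a\in A$.
\end{enumerate}
Any two words representing the same element of $S\setminus I$ are equivalent under (R1), since none of the words in a derivation between them has a factor in $I$.

\begin{Lem}\label{lem:typea} Let $S$ be right noetherian and let $I$ be a proper ideal of type (a). If $S/I$ is finitely generated, or finitely presented, then so is $S$.
\end{Lem}
\begin{proof} Let $I=BS$, where $B$ is finite and $0\in B$. The {\em depth} of $s\neq0$ is the greatest $m$ with $s\in I^m$, where $I^0=S$. If $s=bs'\neq0$ with $b\in B$, then $s'$ has smaller depth than $s$. So $B$ and the non-zero generators of $S/I$ form a generating set $A$ of $S$.

Suppose that $S/I$ is finitely presented. To (R1) and (R2) add the following relations of $S$.
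\begin{enumerate}
\item[(R3)] One relation $af=bw$ with $b\in B$, for each $a\in A$ and each $f$ lying in $B$ or in a fixed finite generating set of $a^{-1}I$.
\item[(R4)] $bu=b'u'$, for $((b,u),(b',u'))$ in a finite generating set of the kernel of the morphism $(b,u)\mapsto bu$ from the free act $B\times S$ to $I$.
\item[(R5)] $af=0$, for $a\in A$ and $f$ in a finite generating set of $\ann(a)$.
\end{enumerate}

Every word $aw$ representing a member of $I$ is equivalent to a word beginning with a letter of $B$. Indeed, $w$ is equivalent to a word $fu$ with $f$ as in (R3). This follows by induction on length if $w$ represents a member of $I$, and from (R1) otherwise.

Next we show, by induction on depth, that two words representing the same $s\neq0$ are equivalent. Depth $0$ is covered by (R1). Otherwise we may take the words to be $bu$ and $b'u'$ with $b,b'\in B$. Choose a connecting sequence from $(b,u)$ to $(b',u')$ in $B\times S$. Each of its steps is an application of (R4). Each of its equalities is an equality of second coordinates, and these have smaller depth than $s$, so it is derivable by induction.

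Finally, let a word represent $0$, and let $aw$ be its shortest suffix representing $0$. By the last paragraph, $w$ is equivalent to $fu$ with $f$ as in (R5). So the word is equivalent to $0$, by (R5) and (R2).
\end{proof}

\begin{Lem}\label{lem:typeb} Let $S$ be right noetherian and let $I$ be a proper ideal of type (b). If $S/I$ is finitely generated, then so is $S$. If $S/I$ and $H$ are finitely presented and $(*)$ holds, then $S$ is finitely presented.
\end{Lem}
\begin{proof} Each subgroup of $H$ is determined by its orbits on $V$, which form a congruence. So $H$ is noetherian, and hence finitely generated. Let $\Lambda=\{Hv:v\in V\}$, a monogenic $S$-act. Put $Hv\,\theta\,Hv'$ if $\{k:vt_k\neq0\}=\{k:v't_k\neq0\}$. By the description of $Se$, this is a congruence of finite index. Since $vt_k\in H\cup\{0\}$, the orbit $Hvt_kw$ is either $Hw$ or $\{0\}$ for $w\in V$. Therefore
\begin{equation}\label{eq:theta}
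\xi\,\theta\,\eta\ \text{ implies }\ \xi z=\eta z\ \text{ for all }z\in I.
\end{equation}
Connecting sequences for a finite generating set of $\theta$ thus have all their multipliers in $S\setminus I$. It follows that $V=HC(S\setminus I)$ for some finite $C\subseteq V$. This proves the first assertion.

For the second, let $A$ include $0$, the $t_k$ and monoid generators of $H$. To (R1) and (R2) add the following relations of $S$.
\begin{enumerate}
\item[(R6)] Finitely many relations defining $H$ as a monoid with identity $e$, and the relations $t_ke=t_k$.
\item[(R7)] For each $a\in A$ and each $k$, a relation $at_k=0$, or $at_k=t_lh$ with $h$ a word in the generators of $H$.
\item[(R8)] For each $a\in A$ and each $f$ in a finite generating set of $a^{-1}I$, a relation $af=uew$.
\end{enumerate}
Let $S'$ be the monoid so presented, and let $\psi:S'\to S$ be the natural map. By (R1), $\psi$ is injective on $\psi^{-1}(S\setminus I)$. By (R2), (R6) and (R7), it is injective on $S'e$. We identify these two sets with their images, so that $eS'e=H\cup\{0\}$. Applying (R1) and (R8) to the shortest suffix of a word that represents a member of $I$, we see that
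\[\psi^{-1}(I)=S'eS'=t_1eS'\cup\dots\cup t_neS'.\]

Let $\Lambda'=\{Hv:v\in eS'\}$, and let $\kappa$ be the kernel of the induced map $\Lambda'\to\Lambda$. We claim that $\kappa$ is a finitely generated congruence on the $S'$-act $\Lambda'$.

Suppose first that $S$ has the ACC on left ideals. If $v,v'\in V\setminus\{0\}$ and $v=sv'$, then $v=(ese)v'\in Hv'$. So distinct non-zero orbits generate incomparable principal left ideals, and $\Lambda$ is finite. The claim follows from Lemma~\ref{lem:basic}(3).

Suppose instead that $K[S]$ is right coherent. Let $\theta'\supseteq\kappa$ be the inverse image of $\theta$ on $\Lambda'$. By Lemma~\ref{lem:basic}(3) it is generated by finitely many pairs $(\xi_j,\eta_j)$. The proof of \eqref{eq:theta} shows that $\xi_jz=\eta_jz$ for $z\in\psi^{-1}(I)$. Let $L$ be the vector space with basis the symbols $(j,t)$, where $t\in S\setminus I$. It is a finitely generated $K[S]$-module, in which $(j,t)s$ is $(j,ts)$ if $ts\notin I$ and is zero otherwise. For any congruence $\rho\subseteq\kappa$ there is a morphism of $K[S']$-modules
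\[\partial_\rho:L\to K[\Lambda'/\rho],\qquad(j,t)\mapsto[\xi_jt]-[\eta_jt].\]
Now $\Lambda$ is a finitely presented $S$-act, so $K[\Lambda]$ is a finitely presented $K[S]$-module. By coherency, $\ker\partial_\kappa$ is finitely generated. Hence $\ker\partial_\kappa=\ker\partial_\rho$ for some finitely generated $\rho\subseteq\kappa$. Let $\xi\,\kappa\,\eta$. A connecting sequence for $\theta'$ gives $x\in L$ with $\partial_\rho(x)=[\xi]-[\eta]$. Then $\partial_\kappa(x)=0$, so $\partial_\rho(x)=0$ and $\xi\,\rho\,\eta$. Thus $\kappa=\rho$, proving the claim.

For each generator $(Hv,Hv')$ of $\kappa$, add a relation $hv=v'$ of $S$ with $h\in H$. The properties of $\psi$ found above persist, and $\Lambda'\to\Lambda$ becomes bijective. As $H$ acts freely on $V\setminus\{0\}$ and fixes $0$, the map $\psi$ is now injective on $eS'$. By the uniqueness statement in (b) it is injective on $\psi^{-1}(I)$, and so it is an isomorphism.
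\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}] Adjoining a zero affects neither the hypotheses nor the conclusions, since $K[S^0]\cong K[S]\times K$. So let $S$ have a zero. Condition $(*)$ passes to each Rees quotient $S/P$, because $K[S/P]\cong(K[S]/K[P])\times K$ and $K[P]$ is finitely generated as a right ideal. The non-trivial maximal subgroups of $S/P$ are maximal subgroups of $S$.

Suppose that $S$ is not finitely generated. By the ACC on ideals, we may assume that $S/I$ is finitely generated for every non-zero ideal $I$. Take $I$ as in Proposition~\ref{prop:dich}. If $I\neq S$, we contradict Lemma~\ref{lem:typea} or \ref{lem:typeb}. If $I=S$, then $I$ has type (b) and $S=t_kV$ for some $k$. So $S$ is a $0$-minimal right ideal of itself, and hence a noetherian group with a zero adjoined, again a contradiction. The same argument shows that $S$ is finitely presented if $(*)$ holds and the maximal subgroups are finitely presented.

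For the converse, Proposition~\ref{prop:dich} and the ACC give a finite ideal series of $S$ with factors of types (a) and (b). A non-zero idempotent must lie in a factor of type (b), so its $\mathcal D$-class has only finitely many $\mathcal R$-classes. In a finitely presented monoid the maximal subgroups of such a $\mathcal D$-class are finitely presented, by the left-right dual of Ru\v{s}kuc's theorem \cite{ruskuc}.
\end{proof}

\begin{Cor} Let $K$ be a field. If $K[S]$ is right noetherian and the maximal subgroups of $S$ are finitely presented, then the monoid $S$ and the algebra $K[S]$ are finitely presented.
\end{Cor}
\begin{proof} A right congruence is determined by the right ideal of $K[S]$ spanned by the differences of its pairs. So $S$ is right noetherian, and Theorem~\ref{thm:fp} applies.
\end{proof}

\section{Residual finiteness}\label{sec:rf}

Our goal here is Result~\ref{res:rf}. We begin with two lemmas, the first of which extends finite quotients from a subact to the whole act.

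\begin{Lem}\label{lem:extend} Let $S$ be right noetherian, let $B$ be a subact of a finitely generated $S$-act $A$, and let $\rho$ be a congruence of finite index on $B$. Then the $\rho$-classes are classes of a congruence of finite index on $A$.
\end{Lem}
\begin{proof} Relate $a$ and $a'$ if $a^{-1}B=a'^{-1}B$ and $as\,\rho\,a's$ for all $s\in a^{-1}B$. This is a congruence having the $\rho$-classes among its classes. By Theorem~\ref{thm:rec} there are finitely many right ideals $a^{-1}B$. The second condition need only be tested on a finite generating set of each, so the index is finite.
\end{proof}

\begin{Lem}\label{lem:poly} Let $S$, $V$ and $E$ be as in Section~\ref{sec:rec}. If the subgroups of $S$ are polycyclic-by-finite, then so is $EE^{-1}$.
\end{Lem}
\begin{proof} The group of units of $E$ is $\Aut(V)$. By Theorem~\ref{thm:canc}(3), the group $EE^{-1}$ is polycyclic-by-finite whenever $\Aut(V)$ is. Now
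\[M_V=\{u\in S: x_0u=g(x_0)\text{ for some }g\in\Aut(V)\}\]
is a left unitary submonoid, and $u\mapsto g$ is a morphism onto $\Aut(V)$. So it suffices to prove that a group $\Gamma$ is polycyclic-by-finite if there is a morphism $\varphi$ from a left unitary submonoid $M$ of $S$ onto $\Gamma$.

We use induction on $o(M)$. Let $x_0$, $V$, $E$ and $M_V$ now be constructed from $M^0$ in place of $S$. The map $e\mapsto\varphi(e(x_0))\varphi(x_0)^{-1}$ is a morphism $E\to\Gamma$. It sends $\lambda_v$ to $\varphi(v)$ for $v\in x_0M$, so it is onto. Thus $\Gamma$ is a quotient of $EE^{-1}$. We apply Proposition~\ref{prop:dich}. If $E$ is a group, it is isomorphic to a subgroup of $M$, and we are done. Otherwise $M^0$ has a non-zero residually nilpotent ideal $I$. If $M_V$ met $I$, then $x_0\in x_0I$, giving $x_0\in\bigcap_mI^m=\{0\}$. So $o(M_V)<o(M)$ by \eqref{eq:rank}. By induction $\Aut(V)$ is polycyclic-by-finite, and hence so are $EE^{-1}$ and $\Gamma$.
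\end{proof}

\begin{Thm}\label{thm:rf} Let $S$ be a right noetherian monoid with the ACC on left ideals, whose subgroups are polycyclic-by-finite. Then every finitely generated $S$-act is residually finite.
\end{Thm}

\begin{proof} Let $a\neq b$ be elements of a finitely generated act. If $aS\neq bS$, say $b\notin aS$, we apply Lemma~\ref{lem:extend} to the universal congruence on $aS$. If $aS=bS$, then by the same lemma it suffices to separate $a$ from $b$ in $aS$. Adjoin a zero to this act and to $S$, and identify all non-generators of $aS$ with zero. Then factor out of $S^0$ the ideal that annihilates the resulting act. In this way we may assume that $a$ and $b$ are non-zero elements of a pointed act $A$ which is generated by each of its non-zero elements, and to which Lemma~\ref{lem:prime} applies. Let $y$ be as in that lemma.

We shall cover $A\setminus\{0\}$ by finitely many copies of a coset space, and show that they are glued along profinitely closed sets.

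\medskip
{\em Step (a): a coset space.} Let $Q$ be the set of maps $q_e:V\to A$, $v\mapsto y\,e(v)$, where $e\in E$. It is a right $E$-act under composition. Given $e$, choose $s$ with $y\,e(x_0)s=y$. Then $q_e\lambda_{x_0s}=q_1$, so every element of $Q$ generates $Q$.

Let $c\in E$ satisfy $cE=Ec$. Then $Qc$ is a subact, so $Qc=Q$. The kernels of the maps $q\mapsto qc^m$ form an ascending chain of congruences, so $c$ acts bijectively. By Corollary~\ref{cor:normal}, every element of $E$ acts bijectively. Let $G$ be the transitive group of permutations of $Q$ generated by $E$. It is polycyclic-by-finite, by Lemma~\ref{lem:poly}.

\medskip
{\em Step (b): charts.} A {\em chart} is a map
\[\alpha_{v,g}:Q\to A\setminus\{0\},\qquad q\mapsto(qg)(v),\]
where $v\in V\setminus\{0\}$ and $g\in G$. Let $\alpha=\alpha_{v,g}$ and $\alpha'=\alpha_{v',g'}$ be charts, and choose $t$ with $vtx_0\neq0$. If $\alpha(q)=\alpha'(q')$, then multiplication by $tx_0$ shows that $\lambda_{v't}\in E$ and $qg\lambda_{vt}=q'g'\lambda_{v't}$. So $q'$ is the image of $q$ under an element of $G$ depending only on the two charts. Taking $\alpha'=\alpha$, we see that charts are injective.

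Call $\alpha$ equivalent to the charts $q\mapsto\alpha(qh)$, where $h\in G$. There are only finitely many equivalence classes. Indeed, by the ACC on left ideals there is a finite set $V_0\subseteq V$ such that each non-zero $v\in V$ is $sv_0$ for some $v_0\in V_0$. Choose $w\in V$ with $wv\neq0$. Then $\lambda_w(v)=\lambda_{ws}(v_0)$, so $\alpha_{v,g}$ is equivalent to $\alpha_{v_0,1}$.

Let $\alpha_1=\alpha_{x_0,1},\alpha_2,\dots,\alpha_r$ represent the classes, and fix $g_{ij}\in G$ such that
\begin{equation}\label{eq:chart}
\alpha_i(q)=\alpha_j(q')\ \text{ implies }\ q'=qg_{ij}.
\end{equation}
Given $i$ and $s\in S$, either $\alpha_i(q)s=0$ for all $q$, or there are unique $j$ and $g\in G$ with $\alpha_i(q)s=\alpha_j(qg)$ for all $q$. Define $(q,i)s$ to be $0$ or $(qg,j)$ accordingly. This makes
\[\widetilde A=(Q\times\{1,\dots,r\})\cup\{0\}\]
an $S$-act, which is generated by $(q_1,1)$. The map $(q,i)\mapsto\alpha_i(q)$, $0\mapsto0$, is a morphism onto $A$. Let $\kappa$ be its kernel. The $\kappa$-class of $0$ is $\{0\}$.

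\medskip
{\em Step (c): invariance of $\kappa$.} A pair $((q,i),(q',j))$ has {\em position} $(i,j)$, and we identify the set of pairs at a given position with $Q\times Q$. The monoid $S$ acts on the positions, together with a zero, where $(i,j)s=0$ if $s$ annihilates either chart. Let $M_\omega$ be the stabiliser of the position $\omega$. It acts on the pairs at $\omega$ by elements of $G\times G$, which generate a subgroup $G_\omega$. We claim that the pairs of $\kappa$ at $\omega$ form a $G_\omega$-invariant set. Call a pair $\varepsilon$ at $\omega$ {\em bad} if $\varepsilon\notin\kappa$ but $\varepsilon m\in\kappa$ for some $m\in M_\omega$. We must show that there are no bad pairs.

Let $\varepsilon$ be bad, with $\omega$ and $m$ as above, and let $s\in S$. We show that $\varepsilon s$ is bad or lies in $\kappa$. If $\omega s=0$, then $\varepsilon ms\in\kappa$ shows that $s$ annihilates both charts, so $\varepsilon s\in\kappa$. Otherwise, the well-quasi-order gives $m^{j+k}s=m^jsm'$ for some $j,k\geq1$ and $m'\in S$, and then $m'\in M_{\omega s}$. Write $\varepsilon=\varepsilon'm^j$ with $\varepsilon'$ at $\omega$. Then
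\[\varepsilon sm'=\varepsilon'm^{j+k}s=\varepsilon m^ks\in\kappa,\]
as required.

Suppose that bad pairs exist. Among their finitely many positions choose $\omega$ such that, whenever $\omega s$ is the position of a bad pair, $\omega\in\omega sS$. Let $\mathcal C$ be the set of positions generating $\omega S$, and let $\mathcal B$ be the set of bad pairs with positions in $\mathcal C$. Then $\mathcal BS\subseteq\mathcal B\cup\kappa$. The congruence generated by $\mathcal B$ is generated by finitely many pairs $\varepsilon_l\in\mathcal B$. By Theorem~\ref{thm:rec}, there are only finitely many right ideals
\[R_{l,u}=\{s\in S:\varepsilon_lus\in\kappa\}\qquad(u\in S).\]
Among the elements $z$ with $\mathcal Cz\cap\mathcal C\neq\emptyset$, choose one lying in as many of these right ideals as possible. If $z\notin R_{l,u}$, then $\varepsilon_lu$ and $\varepsilon_luz$ lie in $\mathcal B$. So $\varepsilon_luzm\in\kappa$ for some $m$ fixing the position of $\varepsilon_luz$, and $zm$ contradicts the choice of $z$.

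Hence $\varepsilon_lSz\subseteq\kappa$ for all $l$, and connecting sequences give $\mathcal BSzS\subseteq\kappa$. As $\mathcal Cz$ meets $\mathcal C$, there is $z'\in SzS\cap M_\omega$. Take a bad pair $\varepsilon$ at $\omega$, and write $\varepsilon=\varepsilon'z'$ with $\varepsilon'$ at $\omega$. Then $\varepsilon'\in\mathcal B$, so $\varepsilon\in\kappa$. This contradiction proves the claim.

\medskip
{\em Step (d): a finite quotient.} Choose a finite symmetric generating set of $\kappa$, and let $\Delta$ be the set of its right multiples with non-zero entries. For positions $\omega'$ and $\omega$, the well-quasi-order shows that $\{s:\omega's=\omega\}$ is a finite union of sets $sM_\omega$. So the pairs of $\Delta$ at $\omega$ meet only finitely many $G_\omega$-orbits. Let $\Delta_\omega$ be the union of these orbits. By Step~(c), $\Delta_\omega\subseteq\kappa$. By Theorem~\ref{thm:LW}, applied to $G\times G$, for each pair $\varepsilon\notin\Delta_\omega$ at $\omega$ there is a normal subgroup $N$ of finite index in $G$ with $\varepsilon(N\times N)\cap\Delta_\omega=\emptyset$.

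The inverse images $F_a$ and $F_b$ of $a$ and $b$ in $\widetilde A$ are finite. Since point stabilisers in $G$ are also closed, we can choose a single such $N$ with the following properties.
\begin{enumerate}
\item[(i)] If $(q,i)\in F_a$ and $(qg_{ij},j)\notin F_a$, then $qN\times qg_{ij}N$ misses $\Delta_{(i,j)}$.
\item[(ii)] The set $U=\{(qh,i):(q,i)\in F_a,\ h\in N\}$ misses $F_b$.
\end{enumerate}
Suppose that $((qh,i),(q',j))\in\Delta$, where $(q,i)\in F_a$ and $h\in N$. By \eqref{eq:chart}, $q'=qhg_{ij}\in qg_{ij}N$. So $(qg_{ij},j)\in F_a$ by (i), and $(q',j)\in U$. Hence $U$ is a union of $\kappa$-classes. The sets $qN\times\{i\}$ and $\{0\}$ are the classes of a congruence $\nu$ of finite index on $\widetilde A$, and $U$ is a union of these too. By (ii), the finite quotient $\widetilde A/(\kappa\vee\nu)$ of $A$ separates $a$ from $b$.
\end{proof}

\begin{Cor} Let $S$ be as in Theorem~\ref{thm:rf}. Then $S$ is a finitely presented, residually finite monoid with soluble word problem. It is decidable whether a finite set of equations $xs=yt$ and inequations $xs\neq yt$ has a solution in some $S$-act.
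\end{Cor}
\begin{proof} By Theorem~\ref{thm:fp}, $S$ is finitely presented. Its actions on the finite quotients of the act $S$ separate its elements, so it is a residually finite monoid. In a finitely presented $S$-act we decide equality in the usual way, by enumerating both the consequences of the relations and the finite quotients. Finally, a system has a solution exactly when its inequations hold in the act presented by its equations.
\end{proof}

\section{Right noetherian monoids that are not finitely presented}\label{sec:ex}

It remains to answer both parts of Question~\ref{qn:main} in the negative. A single construction serves for both.

Let $R$ be $\N^0$ or $\Z$, and let $P=\{1,2\}\times R^3$. We say that the point $p=(i;n,a_1,a_2)$ of $P$ lies on {\em sheet} $i$, and for $r\in R$ we put $p+r=(i;n+r,a_1,a_2)$. Define four functions $P\to R$ by
\[f_0(p)=n,\qquad f_j(p)=\begin{cases}a_j+n&\text{if }j=i\\ a_j&\text{if }j\neq i\end{cases}\quad(j=1,2),\qquad f_3(p)=n+a_1+a_2.\]
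Call $f_0$, $f_i$ and $f_3$ {\em active} on sheet $i$. On that sheet, $f(p+r)=f(p)+r$ if $f$ is active, and $f(p+r)=f(p)$ otherwise. The three active functions separate the points of the sheet. Two distinct points are {\em twins} if all four functions agree on them. Each point has at most one twin, and for every $n\in R$ the points $(1;n,0,n)$ and $(2;n,n,0)$ are twins.

Let $\widehat S$ consist of the following transformations of $P$, which act on the right:
\begin{align*}
\tau_b&:(i;n,a_1,a_2)\mapsto(i;n,a_1+b_1,a_2+b_2)&&(b\in R^2),\\
[f,q]&:p\mapsto q+f(p)&&(f\in\{f_0,f_1,f_2,f_3\},\ q\in P),\\
c_q&:p\mapsto q&&(q\in P).
\end{align*}
The $\tau_b$ form a monoid $T\cong R^2$. The number $r=f(p\tau_b)-f(p)\in R$ does not depend on $p$, and we have
\[\tau_b[f,q]=[f,q+r],\qquad[f,q]\tau_b=[f,q\tau_b],\]
\begin{equation}\label{eq:prod}
[f,q][g,p]=\begin{cases}[f,p+g(q)]&\text{if $g$ is active on the sheet of $q$}\\ c_{p+g(q)}&\text{otherwise.}\end{cases}
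\end{equation}
So $\widehat S$ is a monoid. It is finitely generated, by generators of $T$, one constant map, and the $[f,(i;n,0,0)]$ with $|n|\leq1$.

For $B\subseteq R$, let $\sigma_B$ be the equivalence on $\widehat S$ that identifies $c_p$ with $c_{p'}$ whenever $p$ and $p'$ are twins with $f_0(p)\in B$, and makes no other identifications. The elements of $T$ preserve twins and preserve $f_0$, while all other elements send twins to a single point. Hence $\sigma_B$ is a congruence. We put
\[S_R=\widehat S/\sigma_{R\setminus\{0\}}.\]

\begin{Thm}\label{thm:ex} The monoid $S_R$ is right noetherian and is not finitely presented. If $R=\N^0$, its subgroups are trivial. If $R=\Z$, its subgroups are free abelian of rank at most two, and it is not residually finite.
\end{Thm}

\begin{proof} If $S_R$ were finitely presented, then $\sigma_{R\setminus\{0\}}$ would be a finitely generated congruence on the finitely generated monoid $\widehat S$. It would then equal $\sigma_B$ for some finite $B$, which is false.

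As an act, $S_R$ has a finite series of subacts whose factors are the ideal $C$ of constants, the four acts $J_f=\{[f,q]:q\in P\}\cup\{0\}$, and $T\cup\{0\}$. By Lemma~\ref{lem:basic}(1), the monoid $S_R$ is right noetherian if each factor is noetherian. Since $T$ is noetherian \cite{redei}, any $S_R$-act that is finitely generated as a $T$-act is noetherian. This deals with $T\cup\{0\}$.

Let $\rho$ be a non-trivial congruence on $J_f$. Suppose that it relates $[f,q]$ and $[f,q']$, where $q\neq q'$ lie on the same sheet. Some active function takes different values $r$ and $r'$ at these points. By \eqref{eq:prod}, $[f,p+r]\,\rho\,[f,p+r']$ for all $p\in P$. Otherwise $\rho$ relates some $[f,q]$, with $q$ on sheet $i$, to $0$ or to an element from the other sheet. Multiplying by $[f_i,p]$ gives $[f,p+f_i(q)]\,\rho\,0$ for all $p\in P$. In either case there is a finite subset of $R$ such that every non-zero class contains some $[f,p]$ with $f_0(p)$ in that subset. So $J_f/\rho$ is finitely generated over $T$. It follows that $J_f$ is noetherian.

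Likewise, if a congruence $\rho$ on $C$ relates $c_q$ and $c_{q'}$, where $q\neq q'$ are not twins, then there are $r\neq r'$ with
\begin{equation}\label{eq:period}
c_{p+r}\,\rho\,c_{p+r'}\quad\text{for all }p\in P.
\end{equation}
So $C/\rho$ is finitely generated over $T$. Any other congruence on $C$ is determined by the set of $(a_1,a_2)$ for which it relates the constants at $(1;0,a_1,a_2)$ and $(2;0,a_1,a_2)$. This set is an ideal of $R^2$, possibly empty, and such ideals satisfy the ACC. Hence $C$ is noetherian, and $S_R$ is right noetherian.

Let $R=\N^0$ and suppose that $x=[f,q]$ lies in a subgroup, so that $x\in x^2S_R$. Then $x^2=[f,q+f(q)]$. By \eqref{eq:prod}, if $[f,p]s=[f,p']$, then $f_0(p')\geq f_0(p)$. So $f(q)=0$ and $x$ is idempotent. Subgroups meeting $T$ or $C$ are clearly trivial too.

Let $R=\Z$. The group of units is $\Z^2$, the maximal subgroup at an idempotent $[f,q]$ is $\{[f,q+r]:r\in\Z\}\cong\Z$, and those in $C$ are trivial. Let $\rho$ be a congruence of finite index on $S_R$. By \eqref{eq:period}, there is $k>0$ such that $c_p\,\rho\,c_{p+k}$ for all $p$, and we may also arrange that $\tau_{(k,0)}\,\rho\,1\,\rho\,\tau_{(0,k)}$. Writing $p$ for $c_p$, we obtain
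\[(1;0,0,0)\ \rho\ (1;0,0,k)\ \rho\ (1;k,0,k)=(2;k,k,0)\ \rho\ (2;0,k,0)\ \rho\ (2;0,0,0).\]
The two ends are distinct in $S_R$, so $S_R$ is not residually finite.
\end{proof}

By Theorem~\ref{thm:fp}, the algebra $K[S_R]$ is not right coherent for any field $K$, although $S_R$ is a right coherent monoid. So these examples leave open whether Theorem~\ref{thm:rf}, like Theorem~\ref{thm:fp}, has a version for algebras.

\begin{qn} Let $S$ be a right noetherian monoid with polycyclic-by-finite subgroups, such that $K[S]$ is right coherent for some field $K$. Is every finitely generated $S$-act residually finite?
\end{qn}

\end{document}
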